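\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{adjustbox}
\usepackage{microtype}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage[ruled]{algorithm2e}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Poset Secretary Problems with a Known Number\\ of Maximal Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the secretary problem on an unknown partially ordered set. The elements arrive in random order, the algorithm sees the order induced on those that have arrived, and it must stop at a maximal element. It is told the size of the poset and the number $k$ of maximal elements. Garrod and Morris conjectured that success probability $k^{-1/(k-1)}$ can always be achieved, which would place the optimal failure probability at about $(\ln k)/k$. The best known guarantee, due to Kumar, Lattanzi, Vassilvitskii, and Vattani, is a failure probability of about $(\ln k)^2/(2k)$.

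We disprove the conjecture for all sufficiently large $k$ and close this gap. The optimal failure probability is
\[
    \frac{\bigl(\ln k-\Theta(\ln\ln k)\bigr)^2}{2k}.
\]
Thus the known algorithm is asymptotically optimal, including the leading constant. The hard instances are series-parallel posets.

The knowledge of $k$ resembles a one-sided version of the count queries of Soto and Valdevenito. We build a random forest on which this partial count stays uninformative until almost the end of the process. We also show that if the exact count of unseen maximal elements can be queried, then the optimal failure probability drops to $(1+o(1))/k$.
\end{abstract}

\section{Introduction}

In the classical secretary problem, $n$ totally ordered candidates are presented in random order. A decision-maker who can only compare the candidates presented so far must stop, without recall, at the best one. The optimal success probability tends to $1/e$ as $n$ grows (see Lindley~\cite{Lindley} and Dynkin~\cite{Dynkin}).

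The Poset Secretary Problem drops the assumption that every two candidates are comparable. The candidates form a partially ordered set, and the decision-maker succeeds by stopping at any maximal element. This is the natural objective when candidates are judged by several criteria and one asks for an undominated choice. Part of the literature treats posets that are known in advance, such as binary trees~\cite{Morayne}.

When the poset is unknown and only its size is given, Preater~\cite{Preater} showed that success probability $1/8$ is possible. Georgiou, Kuchta, Morayne, and Niemiec~\cite{GKMN} raised this to $1/4$, and Kozik~\cite{Kozik} went slightly beyond $1/4$. Freij and W\"astlund~\cite{FW} finally obtained $1/e$, which is optimal because the poset may be a chain.

A poset with many maximal elements should be easier than a chain. Garrod and Morris~\cite{GM} and Kumar, Lattanzi, Vassilvitskii, and Vattani~\cite{KLVV} studied the model in which the decision-maker is also told the number $k$ of maximal elements. Both papers show that, for $k\ge2$, no algorithm can guarantee success probability larger than
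\[
    p_k:=k^{-1/(k-1)}=1-(1+o(1))\frac{\ln k}{k}.
\]
Garrod and Morris proved that $p_k$ is attained on posets of width $k$, and that $1/e$ is attained in general. They conjectured that $p_k$ can be attained on all posets with $k$ maximal elements. Kumar et al.\ proved the general guarantee
\[
    k^{-k/(k-1)}\Bigl(\bigl(1+\tfrac{\ln k}{k-1}\bigr)^k-1\Bigr)=1-(1+o(1))\frac{(\ln k)^2}{2k}.
\]
The two failure probabilities differ by a factor of order $\ln k$. To our knowledge, neither bound has been improved since.

In this paper, we show that the second logarithm is necessary. In particular, the conjecture of Garrod and Morris is false.

\paragraph{Count information.}
Soto and Valdevenito~\cite{SV} study count queries on totally ordered candidates. There, between two arrivals, the algorithm may ask how many unseen elements beat the current record. For our model with queries, we adapt this query and their First After Second rule, which waits until the count equals one. Our impossibility proofs resemble their way of proving that a count does not help. One chooses a distribution of instances under which the winner and an earlier record produce the same history, query responses included.

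Posets are not considered in~\cite{SV}, but the knowledge of $k$ supplies a count for free. If the elements seen so far have more than $k$ maximal elements, then some maximal element of the whole poset is still unseen, and it is safe to wait. This count is one-sided, since seeing exactly $k$ maximal elements certifies nothing. We measure how much is lost by having the one-sided count in place of the exact one.

\subsection{Our results}

We state all bounds in terms of the optimal worst-case failure probability. Our main conclusions are:
(i) with no information besides $n$ and $k$, this probability lies between
\[
    \frac{(\ln k-5\ln\ln k)^2}{2k}
    \qquad\text{and}\qquad
    \frac{(\ln k-\ln\ln k+2)^2}{2k}
\]
for all sufficiently large $k$; and
(ii) if the algorithm may also query the number of unseen maximal elements, it is $(1+o(1))/k$.

The contribution of (i) is the impossibility result. The matching algorithm is that of~\cite{GM,KLVV}, and its leading term is due to~\cite{KLVV}; we include a short analysis for completeness. Table~\ref{table:results} summarizes the bounds.

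\begin{table}[h!]
\centering
\renewcommand{\arraystretch}{1.7}
\begin{adjustbox}{max width=\linewidth}
\begin{tabular}{|l|l|l|}
\hline
 & Previous bounds & This paper \\ \hline
No Queries, width $k$ & $=1-p_k\sim\frac{\ln k}{k}$ \cite{GM} & \\ \hline
No Queries, all posets & between $\sim\frac{\ln k}{k}$ and $\sim\frac{(\ln k)^2}{2k}$ \cite{GM,KLVV} & $\sim\frac{(\ln k)^2}{2k}$ (Theorem~\ref{theo:main}) \\ \hline
Unlimited Query Rounds & & $\sim\frac1k$ (Theorem~\ref{theo:unl}) \\ \hline
\end{tabular}
\end{adjustbox}
\caption{Optimal failure probabilities for posets with $k$ maximal elements, as $k\to\infty$.}
\label{table:results}
\end{table}

The counterexample is asymptotic. We do not compute an explicit $k$ from which it applies, and we do not decide the conjecture for small values such as $k=2$.

Section~\ref{sec:models} defines the models and solves the one with queries, whose proof introduces our main tool in a simple setting. Section~\ref{sec:main} proves the main result.

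\section{Poset secretary problems with count information}\label{sec:models}

Let $P$ be a finite poset with $n$ elements. For $X\subseteq P$, let $\max(X)$ be the set of maximal elements of the order induced on $X$. We call the elements of $\max(P)$ \emph{winners}, and we assume that their number $k$ is at least $2$.

The elements arrive in a uniformly random order. At each arrival, the algorithm learns how the new element compares with each earlier one, and it either selects the element and stops or rejects it for good. Elements carry no names. The algorithm knows $n$ and $k$ and may be randomized. It \emph{wins} if it selects a winner, and it \emph{fails} otherwise. Define
\[
    \varphi(k):=\sup_{n\ge k}\ \inf_{A}\ \max_{P}\ \PP[A\text{ fails on }P],
\]
where $P$ ranges over the posets with $n$ elements and $k$ winners. The conjecture of Garrod and Morris asserts that $\varphi(k)=1-p_k$ for all $k\ge2$.

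\subsection{Models: Query Rounds}

\begin{definition}[Count query]
A count query may be asked after a rejection and before the next arrival. Its response is the number of winners that have not yet arrived.
\end{definition}

The timing is the same as in~\cite{SV}, so a query never refers to a pending decision. We write $\varphi_\infty(k)$ for the analogue of $\varphi(k)$ when the number of count queries is unlimited.

\subsection{Models: Arrival Times}

We use the standard continuous-time description of random order (see, e.g.,~\cite{FW}). Each element $x$ receives an independent arrival time $t(x)$, uniform in $(0,1)$. Its \emph{remaining time} is $\rho(x):=1-t(x)$. Let $X_t$ be the set of elements that have arrived by time $t$, and let $Q_t$ be the number of winners outside $X_t$.

A \emph{timed algorithm} sees the arrival times and the induced order. It knows $k$, but it is not told $n$. The next lemma allows us to work only with timed algorithms and to use hard instances of random size.

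\begin{lemma}\label{lem:padding}
The following statements hold for $\varphi$ and, if queries are allowed, for $\varphi_\infty$.
\begin{enumerate}[label=(\alph*)]
\item If some timed algorithm fails with probability at most $f$ on every poset with $k$ winners, then $\varphi(k)\le f$.
\item Let $\calD$ be a distribution over finite posets with $k$ winners. If every deterministic timed algorithm fails with probability at least $f$ on $P\sim\calD$, then $\varphi(k)\ge f$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), an algorithm that knows $n$ draws $n$ uniform times and assigns the $j$-th smallest to the $j$-th arrival.

For (b), the hypothesis extends to randomized timed algorithms by averaging. Fix $\gamma\in(0,1)$, choose $m$ with $\PP[|P|>m]\le\gamma$, and let $n\ge m^2/\gamma$. If $|P|\le m$, let $P^+$ be obtained by adding $n-|P|$ \emph{dummies} to $P$. The dummies are pairwise incomparable and lie below every element of $P$. Thus $P^+$ has $n$ elements and the same winners as $P$.

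Let $A$ win with probability at least $\alpha$ on every poset with $n$ elements and $k$ winners. We build a timed algorithm from $A$. Split $(0,1)$ into $n$ equal slots. When an element of $P$ arrives, first present to $A$ one dummy for each earlier empty slot that has not yet been handled. Then present the element itself and copy the decision of $A$. Give up if $A$ selects a dummy or if two elements fall in the same slot. If queries are allowed, ask one after each rejection. Dummies do not change the response, so this suffices to answer the queries of $A$.

Fix $P$ with $|P|\le m$. With probability at least $1-\gamma$, no slot is hit twice. Conditioned on this event, $A$ is run on a uniformly random order of $P^+$, up to the last element of $P$. Hence the timed algorithm wins with probability at least $(1-\gamma)^2\alpha$ on $P\sim\calD$. It follows that $\alpha\le(1-f)/(1-\gamma)^2$, and we let $\gamma\to0$.
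\end{proof}

Both of our algorithms use the following notion, which comes from~\cite{GM,KLVV}.

\begin{definition}[Plausible element]
An element $x$ is plausible if $x\in\max(X_{t(x)})$ and $|\max(X_{t(x)})|\le k$.
\end{definition}

\begin{lemma}\label{lem:plausible}
The last winner to arrive is plausible. Moreover, for every measurable $g\ge0$,
\[
    \EE\Bigl[\sum_{x\notin\max(P)}\one\{x\text{ is plausible}\}\,g\bigl(t(x),Q_{t(x)}\bigr)\Bigr]
    \le\int_0^1\frac{\EE[Q_t\,g(t,Q_t)]}{t}\,dt .
\]
\end{lemma}

\begin{proof}
Once all winners have arrived, $\max(X_t)=\max(P)$. This proves the first claim.

Conditioned on $t(x)=t$, the set $X_t$ has the same law as $X_t$ conditioned on $x\in X_t$, an event of probability $t$. The term of $x$ therefore has expectation
\[
    \int_0^1\frac1t\,\EE\bigl[\one\{x\in\max(X_t),\ |\max(X_t)|\le k\}\,g(t,Q_t)\bigr]\,dt .
\]
The set $\max(X_t)$ contains exactly $k-Q_t$ winners. If its size is at most $k$, it contains at most $Q_t$ other elements. Summing over $x\notin\max(P)$ gives the bound.
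\end{proof}

\subsection{Unlimited Query Rounds}

Algorithm~\ref{alg:unl} adapts the First After Second rule of~\cite{SV} to posets.

\begin{algorithm}[H]
\DontPrintSemicolon
$q\gets k$\;
\While{$q>1$}{reject the next element and let $q$ be the response to a count query\;}
\Return the first subsequent plausible element\;
\caption{Last Winner Algorithm}
\label{alg:unl}
\end{algorithm}

\begin{theorem}\label{theo:unl}
Algorithm~\ref{alg:unl} fails with probability at most $1/(k-1)$, and it is asymptotically optimal with Unlimited Query Rounds. More precisely,
\[
    \frac{1-\sqrt{2/k}}{k+1}\le\varphi_\infty(k)\le\frac1{k-1}.
\]
\end{theorem}

\begin{proof}
\textbf{Guarantee.} The last winner is plausible. Hence the algorithm fails only if a plausible non-winner arrives while $Q_t=1$. By Lemma~\ref{lem:plausible} with $g(t,q)=\one\{q=1\}$, this has probability at most
\[
    \int_0^1\frac{k\,t^{k-1}(1-t)}{t}\,dt=\frac1{k-1}.
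\]

\textbf{Optimality.} Fix $\theta\in(0,1)$. Let $P$ be a disjoint union of $k$ independent chains, each of which has length $\ell\ge1$ with probability $(1-\theta)\theta^{\ell-1}$. Fix a deterministic timed algorithm, and let $F$ be its failure probability.

Suppose that the algorithm selects the top $y$ of a chain of length $\ell$. Add a new element above $y$, with remaining time less than $\rho(y)$. The history up to the arrival of $y$ does not change. Neither do the query responses, because the new element replaces $y$ as an unseen winner. So the algorithm still selects $y$, which is now the second highest element of its chain. Length $\ell+1$ is $\theta$ times as likely as length $\ell$, and the new element arrives late enough with probability $\rho(y)$. Summing over the chains and over $\ell$ gives
\[
    F\ge\theta\,\EE\bigl[\rho(\text{selected element})\,\one\{\text{win}\}\bigr].
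\]
Let $\sigma$ be the smallest remaining time of a winner. Then $\EE[\sigma]=1/(k+1)$ and $\EE[\sigma^2]\le2/(k+1)^2$. By the Cauchy--Schwarz inequality,
\[
    F\ge\theta\bigl(\EE[\sigma]-\EE[\sigma\one\{\text{fail}\}]\bigr)\ge\theta\,\frac{1-\sqrt{2F}}{k+1}.
\]
Thus either $F>1/k$ or $F\ge\theta(1-\sqrt{2/k})/(k+1)$. Apply Lemma~\ref{lem:padding} and let $\theta\to1$.
\end{proof}

The optimality proof maps each successful run to failing runs with the same history, and then compares their probabilities. We refer to such a map as a \emph{switch}. The next section uses three switches.

\section{Poset secretary problems without queries}\label{sec:main}

Throughout this section, $L:=\ln k$. Consider the following algorithm from~\cite{GM,KLVV}.

\begin{algorithm}[H]
\DontPrintSemicolon
\KwSty{Parameters:} $p\in(0,1)$\;
\KwSty{Sampling phase:} reject all elements that arrive by time $p$\;
\KwSty{Selection phase:} \Return the first plausible element, if there is one\;
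\caption{(Garrod and Morris; Kumar, Lattanzi, Vassilvitskii, and Vattani) Threshold Algorithm}
\label{alg:threshold}
\end{algorithm}

\begin{theorem}\label{theo:main}
Setting $p=e^{-(L-\ln L)/k}$, Algorithm~\ref{alg:threshold} is asymptotically optimal without queries. More precisely, for all sufficiently large $k$,
\[
    \frac{(L-5\ln L)^2}{2k}\le\varphi(k)\le\frac{(L-\ln L+2)^2}{2k},
\]
and Algorithm~\ref{alg:threshold} attains the upper bound.
\end{theorem}

Since $1-p_k=1-e^{-L/(k-1)}\le L/(k-1)$, we obtain the following consequence.

\begin{corollary}\label{cor:conjecture}
The conjecture of Garrod and Morris is false for all sufficiently large $k$. In fact, $\varphi(k)/(1-p_k)\ge(\frac12-o(1))\ln k$.
\end{corollary}

We first describe the hard distribution. We then bound, in turn, each of the three things that an algorithm can do on it. The proof of Theorem~\ref{theo:main} is completed in Section~\ref{sec:proof}.

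\subsection{The Hard Distribution}

Assume from now on that $k$ is sufficiently large, and set
\[
    \beta:=L^{-2},\qquad s:=\lfloor k^{1/4}\rfloor,\qquad \Delta:=\frac{L-4\ln L}{k}.
\]
We regard a rooted forest as a poset in which every vertex lies above its descendants. A \emph{label} is a number in $(0,1)$, and it is \emph{large} if it exceeds $1/L$. Labels are used only to generate the forest. The algorithm does not see them.

\begin{definition}[Hub trees and cap trees]
A hub tree with label $h$ has a root, called a hub. If $h$ is not large, it has no other vertex. If $h$ is large, draw $s$ independent labels uniformly from $(0,h)$, generate an independent cap tree with each of them, and make the roots of these trees the children of the hub. A cap tree with label $h$ has a root, called a cap, whose only child is the root of a hub tree with label $h$.
\end{definition}

These trees are finite almost surely. Indeed, a hub in the $j$-th generation of hubs has label $hU_1\cdots U_j$, with independent uniform factors $U_i$. This product exceeds $1/L$ with probability at most $(\ln L)^j/j!$. The expected number of hubs with children is therefore at most $\sum_{j\ge0}(s\ln L)^j/j!<\infty$.

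\begin{definition}[Hard distribution]
A poset drawn from $\calD$ is the disjoint union of $k$ independent components. Component $i$ has a uniform label $h_i\in(0,1)$ and contains a hub tree with label $h_i$, whose root is denoted by $b_i$. Independently, with probability $1-\beta$ the component is \emph{capped}: a cap $a_i$ is placed above $b_i$, so that the component is a cap tree with label $h_i$. Otherwise, the component is \emph{bare}.
\end{definition}

The poset has exactly $k$ winners: $a_i$ for each capped component and $b_i$ for each bare one. Put
\[
    d_i:=\begin{cases}\rho(a_i)&\text{if component $i$ is capped,}\\ 0&\text{if component $i$ is bare.}\end{cases}
\]
In other words, we treat a bare component as one whose cap never arrives. The variable $d_i$ equals $0$ with probability $\beta$ and is uniform in $(0,1)$ otherwise. It is independent of the rest of the construction and of all other arrival times.

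We call $b_i$ a \emph{bare hub} if component $i$ is bare. Let $\sigma$ be the smallest remaining time of a bare hub, with $\sigma:=1$ if there is none. For $x\in(0,1)$, let $R(x)$ be the number of bare hubs that have a large label and remaining time less than $x$. Finally, define the event
\[
    \calE:=\{\sigma\le\Delta,\text{ and the last bare hub has a large label}\}.
\]

\begin{remark}[Intuition]
While a bare hub is missing, its $s$ subtrees look like capped components, so selecting a cap is too risky. On $\calE$ this lasts until the final interval of length $\Delta$. When the last bare hub arrives, waiting is also too risky, since no winner may be left. The algorithm must then select this hub. However, it cannot tell the hub from one whose cap is still to come. Such hubs arrive with remaining time $x$ at rate about $kx$, which accounts for a failure probability of about $\int_0^\Delta kx\,dx=k\Delta^2/2$.

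A subtree is smaller than the tree that contains it, so it cannot imitate every component. The labels deal with this difficulty. A missing hub imitates only the components with a smaller label, but the algorithm cannot find out what that label is.
\end{remark}

Let $m$ be the number of capped components. We call the instance \emph{typical}, and denote this event by $\calT$, if the following conditions hold.
\begin{enumerate}[label=(T\arabic*)]
\item At most $k\beta(1+1/L)$ components have $d_i\le\Delta$. In particular, $m\ge k/2$.
\item No capped component has both $d_i\le\Delta$ and $\rho(b_i)\le\Delta$.
\item For every $h\in(0,1)$, the number of capped components with $h_i<h$ differs from $hm$ by at most $k^{2/3}$.
\item Every capped component satisfies $(1-h_i)\max\{1,R(d_i)\}\ge4L^3/s$.
\end{enumerate}

\begin{lemma}\label{lem:typical}
We have $1-\PP[\calT]=O(L^6k^{-1/4})$.
\end{lemma}

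\begin{proof}
The count in (T1) is binomial with mean at most $k\beta+L$, and $k\beta/L=k/L^3$. By Hoeffding's inequality, (T1) fails with probability at most $\exp(-k/(2L^6))$. By a union bound, (T2) fails with probability at most $k\Delta^2\le L^2/k$.

For (T3) we use the Dvoretzky--Kiefer--Wolfowitz inequality~\cite{Massart}: the empirical distribution function of $m$ independent samples deviates somewhere by more than $\varepsilon$ with probability at most $2e^{-2m\varepsilon^2}$. Conditioning on the set of capped components and taking $\varepsilon=k^{2/3}/m$, we see that (T3) fails with probability at most $2\exp(-2k^{1/3})$.

For (T4), condition on component $i$ being capped. Let $K$ be the number of bare hubs with a large label. It is binomial with parameters $k-1$ and $\beta':=\beta(1-1/L)$, so $\EE[1/(K+1)]\le1/(k\beta')$. Given $K$, the variable $R(d_i)$ is uniform on $\{0,\dots,K\}$. Hence
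\[
    \EE\Bigl[\frac1{\max\{1,R(d_i)\}}\Bigr]\le\EE\Bigl[\frac{2+L}{K+1}\Bigr]\le\frac{2+L}{k\beta'}.
\]
The label $h_i$ is uniform and independent of $R(d_i)$. A union bound over $i$ now shows that (T4) fails with probability at most $(4L^3/s)(2+L)/\beta'=O(L^6k^{-1/4})$.
\end{proof}

In the next three subsections, $A$ is a fixed deterministic timed algorithm, and $F$ is its failure probability on $P\sim\calD$.

\subsection{Selecting a Hub}

The first switch places a late cap on a bare hub. Let $F_1$ be the probability that $A$ selects the hub $b_i$ of some capped component $i$.

\begin{lemma}\label{lem:hub}
We have
\[
    F_1\ge\frac{1-\beta}{\beta}\sum_{i=1}^k\EE\bigl[\rho(b_i)\,\one\{\text{component $i$ is bare and $A$ selects $b_i$}\}\bigr].
\]
\end{lemma}

\begin{proof}
Fix $i$ and condition on everything except $d_i$. The history up to the arrival of $b_i$ is the same for all $d_i\in[0,\rho(b_i))$. So if $A$ selects $b_i$ when $d_i=0$, which has probability $\beta$, then it also selects $b_i$ when $0<d_i<\rho(b_i)$, which has probability $(1-\beta)\rho(b_i)$. In the latter case component $i$ is capped. Take expectations and sum over $i$.
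\end{proof}

\subsection{Selecting a Cap}

The second switch moves a capped component below a bare hub that has not yet arrived. Let $F_2$ be the probability that $A$ selects a child of a bare hub.

\begin{lemma}\label{lem:cap}
We have
\[
    F_2\ge\frac{s}{4k}\sum_{i=1}^k\EE\bigl[(1-h_i)\,R(d_i)\,\one\{\text{component $i$ is capped and $A$ selects $a_i$}\}\,\one_{\calT}\bigr].
\]
\end{lemma}

\begin{proof}
Fix $g\in\{1,\dots,k\}$, and let $\mathcal B_g$ be the event that component $g$ is bare and has a large label. Condition on $\mathcal B_g$, on $\rho(b_g)$, on the set of capped components, and on all other bare components together with their arrival times. The label $h:=h_g$ is then uniform in $(1/L,1)$.

The \emph{pool} consists of the $m$ capped components and the $s$ subtrees rooted at the children of $b_g$. Each of these $N:=m+s\le2k$ objects is a cap tree with arrival times. List them in a uniformly random order as $T_1,\dots,T_N$, with labels $z_1,\dots,z_N$. Let $S$ be the set of positions of the subtrees of $b_g$.

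The set $S$ is a uniform $s$-subset of $\{1,\dots,N\}$, independent of $h$. Given $h$ and $S$, the labels are independent. They are uniform in $(0,h)$ at the positions in $S$, and uniform in $(0,1)$ elsewhere. Given $h$, $S$, and the labels, the trees are independent, and the law of $T_j$ depends only on $z_j$. Hence, conditioned further on $(z_j,T_j)_{j\le N}$, the pair $(h,S)$ has density proportional to
\begin{equation}\label{eq:posterior}
    h^{-s}\,\one\{z_j<h\text{ for all }j\in S\},\qquad h\in(1/L,1),\quad |S|=s .
\end{equation}

Let $\nu(h):=|\{j:z_j<h\}|$. We call the pool \emph{regular} if $m\ge k/2$ and $|\nu(h)-hN|\le2k^{2/3}$ for all $h\in(0,1)$. We claim that, for a regular pool and every $j$,
\begin{equation}\label{eq:child}
    \PP\bigl[j\in S\mid(z_i,T_i)_{i\le N}\bigr]\ge\frac{s}{4k}(1-z_j).
\end{equation}
Summing~\eqref{eq:posterior} over $S$ shows that the density of $h$ is proportional to
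\[
    h^{-s}\binom{\nu(h)}{s}\Big/\binom{N}{s}=\prod_{i=0}^{s-1}\frac{\nu(h)-i}{h(N-i)}.
\]
In each factor, the numerator and the denominator differ by at most $2k^{2/3}+s\le3k^{2/3}$, and the denominator is at least $k/(2L)$. So the product is $1+O(sLk^{-1/3})=1+o(1)$, uniformly in $h\in(1/L,1)$. The density of $h$ is therefore at least half of the uniform density on this interval, and $h>z_j$ with probability at least $(1-z_j)/2$. Given such an $h$, the set $S$ is uniform among the $s$-subsets of $\{i:z_i<h\}$. It contains $j$ with probability $s/\nu(h)\ge s/(2k)$. This proves~\eqref{eq:child}.

Now observe that $b_g$ is the only element outside $T_j$ that can be comparable to an element of $T_j$. Until $b_g$ arrives, the history therefore does not depend on $(h,S)$. In particular, the conditioning determines whether $A$ selects the root of some $T_j$ before $b_g$ arrives, and it determines this index $j$. If this happens and the pool is regular, then by~\eqref{eq:child} the selected element is a child of $b_g$ with probability at least $s(1-z_j)/(4k)$.

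On $\calT$ the pool is regular, by (T1), (T3), and $s\le k^{2/3}$. We remove the conditioning and, on the right-hand side, keep only typical outcomes in which the selected root is the cap of a component. This gives
\begin{multline*}
    \PP[\mathcal B_g\text{ holds and $A$ selects a child of }b_g]\\
    \ge\frac{s}{4k}\sum_{i=1}^k\EE\bigl[(1-h_i)\,\one\{\mathcal B_g,\ \rho(b_g)<d_i,\ \text{$A$ selects $a_i$}\}\,\one_{\calT}\bigr].
\end{multline*}
The events on the left are disjoint for different $g$, and $\sum_g\one\{\mathcal B_g,\ \rho(b_g)<d_i\}=R(d_i)$. Summing over $g$ proves the lemma.
\end{proof}

\subsection{Waiting}

The third switch deletes the caps of the components whose cap has not yet arrived. Let $\mathcal W$ be the event that $A$ rejects the last bare hub and everything before it.

\begin{lemma}\label{lem:wait}
We have $\PP[\calE\cap\calT\cap\mathcal W]\le ekL^{-4}F$.
\end{lemma}

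\begin{proof}
Fix $g\in\{1,\dots,k\}$, and put $x:=\rho(b_g)$ and $I:=\{i:d_i<x\}$. Condition on $I$ and on everything except the values $(d_i)_{i\in I}$. This determines the history up to and including the arrival of $b_g$. Hence it determines whether the following event $\mathcal N_g$ holds:
\begin{itemize}
\item $x\le\Delta$, $g\in I$, and $|I|\le k\beta(1+1/L)$;
\item $\rho(b_i)\ge x$ for every $i\in I$; and
\item $A$ rejects $b_g$ and everything before it.
\end{itemize}
Under the conditioning, the components in $I$ are bare independently, each with probability
\[
    \frac{\beta}{\beta+(1-\beta)x}\ge e^{-x/\beta}.
\]
On $\mathcal N_g$, they are therefore all bare with probability at least
\[
    e^{-|I|x/\beta}\ge e^{-k\Delta(1+1/L)}\ge e^{-k\Delta-1}=\frac{L^4}{ek}.
\]
In that case $b_g$ is the last winner. Indeed, the winners are the hubs $b_i$ with $i\in I$ and the caps $a_i$ with $i\notin I$, and all of them have remaining time at least $x$. So $A$ fails. These failure events are disjoint for different $g$, since they identify the last winner. Thus $\sum_g\PP[\mathcal N_g]\le ekL^{-4}F$.

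It remains to check that $\calE\cap\calT\cap\mathcal W$ implies $\mathcal N_g$ when $b_g$ is the last bare hub. Here $x=\sigma\le\Delta$ and $d_g=0$, and the bound on $|I|$ follows from (T1). If $i\in I$ is bare, then $\rho(b_i)\ge x$ by the choice of $g$. If $i\in I$ is capped, then $\rho(b_i)>\Delta\ge x$ by (T2). The last condition is $\mathcal W$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}\label{sec:proof}

\begin{proof}
\textbf{Guarantee.} Write $p=e^{-u}$, where $u=(L-\ln L)/k$. The last winner is plausible. Hence Algorithm~\ref{alg:threshold} fails only if all winners arrive by time $p$, or if a plausible non-winner arrives after time $p$. We apply Lemma~\ref{lem:plausible} with $g(t,q)=\one\{t>p\}$ and use $\EE[Q_t]=k(1-t)$. The failure probability is at most
\[
    p^k+\int_p^1\frac{k(1-t)}{t}\,dt=e^{-ku}+k\bigl(u-1+e^{-u}\bigr)\le\frac Lk+\frac{ku^2}{2}\le\frac{(L-\ln L+2)^2}{2k},
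\]
where the last step uses $2\ln L\le L+2$. Lemma~\ref{lem:padding}(a) gives the upper bound on $\varphi(k)$.

\textbf{Optimality.} Let $A$ and $F$ be as above, and define $w:=(1-\beta)\sigma/\beta$. On $\calE$ we have $w\le\Delta/\beta\le L^3/k$. Let $\mathcal Y$ be the event that $A$ selects a winner no later than the arrival of the last bare hub.

Consider an outcome in $\calE\cap\calT\cap\mathcal Y$. If $A$ selects a bare hub $b_i$, then $\rho(b_i)\ge\sigma$, so this outcome has weight at least $w$ on the right-hand side of Lemma~\ref{lem:hub}. Otherwise, $A$ selects a cap $a_i$ with $d_i>\sigma$. The last bare hub has a large label, so $R(d_i)\ge1$. By (T4), the weight of this outcome on the right-hand side of Lemma~\ref{lem:cap} is at least
\[
    \frac{s}{4k}\cdot\frac{4L^3}{s}=\frac{L^3}{k}\ge w .
\]
The probabilities $F_1$ and $F_2$ refer to disjoint ways of failing. Therefore
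\[
    F\ge F_1+F_2\ge\EE\bigl[w\,\one_{\calE\cap\calT\cap\mathcal Y}\bigr].
\]

On $\calE\setminus\mathcal Y$, either $A$ selects a non-winner, which has probability at most $F$, or $\mathcal W$ holds. Lemmas~\ref{lem:typical} and~\ref{lem:wait} give
\begin{equation}\label{eq:final}
    F\ge\EE[w\,\one_{\calE}]-\frac{L^3}{k}\Bigl(O(L^6k^{-1/4})+F+ekL^{-4}F\Bigr).
\end{equation}

We now compute the main term. For $x\in(0,1)$ we have $\PP[\sigma>x]=(1-\beta x)^k$. On $(0,\Delta)$, the density of $\sigma$ is thus
\[
    k\beta(1-\beta x)^{k-1}\ge k\beta(1-k\beta\Delta)\ge k\beta(1-1/L).
\]
Independently of $\sigma$, the label of the last bare hub is large with probability $1-1/L$. Since also $1-\beta\ge1-1/L$,
\[
    \EE[w\,\one_{\calE}]\ge\Bigl(1-\frac1L\Bigr)^3\int_0^\Delta kx\,dx\ge\Bigl(1-\frac3L\Bigr)\frac{(L-4\ln L)^2}{2k}.
\]
Substituting into~\eqref{eq:final} and collecting the terms in $F$, we obtain
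\[
    \Bigl(1+\frac eL+\frac{L^3}{k}\Bigr)F\ge\Bigl(1-\frac3L\Bigr)\frac{(L-4\ln L)^2}{2k}-o\Bigl(\frac1k\Bigr).
\]
Hence, for all sufficiently large $k$,
\[
    F\ge\frac{(L-4\ln L)^2-O(L)}{2k}\ge\frac{(L-5\ln L)^2}{2k}.
\]
None of the error terms depends on $A$. Lemma~\ref{lem:padding}(b) completes the proof.
\end{proof}

\begin{remark}
The hard instances are forests placed above an antichain of dummies. They are series-parallel, and hence each is the intersection of two linear orders. Theorem~\ref{theo:main} therefore holds already for candidates judged by two criteria, provided that the algorithm observes only dominance between candidates. The proof does use that the poset is unknown. It gives no improvement over $p_k$ for algorithms that are told the poset up to isomorphism.
\end{remark}

\end{document}
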